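\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Real Interference Alignment with Random Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that the real, time-invariant $K$-user Gaussian Interference Channel (GIC) has $\frac{K}{2}$ Degrees-Of-Freedom (DOF) for almost all channel gains. Earlier proofs rest on Diophantine approximation on manifolds or on Hochman's theorem on self-similar measures. Here one union bound takes their place. The constellation is held fixed while the number of data streams grows with the power, and all transmitters share one randomly drawn list of transmit directions. The minimum distance of the fixed constellation then affects the power only through a constant factor, so it never has to be estimated.
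\end{abstract}

\begin{IEEEkeywords}
Interference channels, interference alignment, degrees of freedom, probabilistic method.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{nterference} alignment lets many users share a channel by making the unwanted signals overlap at each receiver. It was introduced for $X$ channels by Maddah-Ali, Motahari, and Khandani \cite{MMK}. Cadambe and Jafar \cite{CJ} used it to achieve $\frac{K}{2}$ Degrees-Of-Freedom (DOF) on the $K$-user Gaussian Interference Channel (GIC) with varying gains, which meets the upper bound of H{\o}st-Madsen and Nosratinia \cite{HN}.

This paper concerns the GIC with constant real gains,
\begin{equation}\label{eq:channel}
y_i=h_{ii}x_i+\sum_{j\neq i}h_{ij}x_j+z_i,\qquad i=1,\ldots,K,
\end{equation}
where the noises $z_i$ are standard Gaussian and each input has power at most $P$. We call $h_{ii}$ a \emph{direct gain} and $h_{ij}$, $j\neq i$, a \emph{cross gain}. Etkin and Ordentlich \cite{EO} obtained $\frac K2$ DOF for rational cross gains and irrational algebraic direct gains. Motahari, Oveis-Gharan, Maddah-Ali, and Khandani \cite{RIA,RIAlong} obtained it for almost all gains. Their signals are integer combinations of monomials in the cross gains, and they control the received minimum distance by the Khintchine-Groshev theorem for non-degenerate manifolds \cite{BKM,Ber}.

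Several other proofs have appeared since. Wu, Shamai, and Verd\'u \cite{WSV} recast the problem in terms of information dimension and used self-similar inputs $\sum_k r^ku_k$, still relying on Diophantine approximation. Stotz and B\"olcskei \cite{SB} removed the number theory by invoking Hochman's theorem on self-similar measures with overlaps \cite{Hoc}. G\"ul, Stotz, Jafar, B\"olcskei, and Shamai \cite{Gul} gave a short argument under a weaker hypothesis on the gains, again on the basis of Hochman's theorem. In each of these proofs, a deep theorem is what shows that signals which are distinct can also be told apart in noise.

We show that a union bound suffices for this step once the powers $r^k$ are replaced by independent random numbers. The result is a proof of the following theorem that takes from the literature only Shannon's random coding theorem and textbook information inequalities.

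\begin{theorem}\label{thm:main}
Let $K\geq2$. For Lebesgue-almost every $(h_{ij})\in\mathbb{R}^{K\times K}$, the channel (\ref{eq:channel}) has total DOF $\frac K2$. More precisely, this holds whenever the cross gains are nonzero and no direct gain lies in the field $\mathbb{F}$ generated over $\mathbb{Q}$ by the cross gains.
\end{theorem}

\begin{remark}
The first assertion is the main theorem of \cite{RIA}. The second is also known, since $h_{ii}\notin\mathbb{F}$ is equivalent to the injectivity condition of \cite{Gul}, which together with \cite{SB} is the closest earlier work. Our constellations follow \cite{CJ,RIA,Gul}. The contribution of this paper is the signaling scheme of Section \ref{sec:random} and its analysis.
\end{remark}

\section{Alignment with Random Directions}\label{sec:random}
The scheme has three ingredients:
\begin{enumerate}
\item A finite constellation $\cU$, independent of $P$, on which the interference is aligned.
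\item A large number $N$ of data streams per user, each taking values in $\cU$.
\item A random vector $\bt\in\mathbb{R}^N$ of transmit directions, common to all users.
\end{enumerate}
Sharing $\bt$ preserves alignment, because
\[
\sum_j h_{ij}\,(\bt\cdot\bu_j)=\bt\cdot\sum_jh_{ij}\bu_j .
\]
Choosing it at random keeps the received points apart, by the following lemma.

\begin{lemma}\label{lem:directions}
Let $\cS$ be a set of at most $M$ vectors in $\mathbb{R}^N$, where $M\geq1$. Suppose that each has a coordinate of absolute value at least $\delta>0$. Then some $\bt\in[0,3M/\delta]^N$ satisfies $|\bt\cdot\bv|\geq1$ for all $\bv\in\cS$.
\end{lemma}
\begin{IEEEproof}
Draw $\bt$ uniformly from the cube. Let $\bv\in\cS$ have $|v_k|\geq\delta$. Given the other coordinates of $\bt$, the inequality $|\bt\cdot\bv|<1$ confines $t_k$ to an interval of length at most $2/\delta$, so it has probability at most $\frac{2}{3M}$. The probability that it holds for some $\bv\in\cS$ is therefore at most $\frac23$.
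\end{IEEEproof}

Estimates of this kind are classical. They underlie the easy half of the Khintchine-Groshev theorem in $\mathbb{R}^m$ and Kaufman's proof of Marstrand's projection theorem \cite{Kau}. Niesen and Maddah-Ali \cite{NM} apply one to the gains of the $X$ channel. We apply it to the transmit directions, which the designer is free to make independent.

An example, not needed for the proof, shows the benefit. Consider the multiple access channel $y=x_1+ax_2+a^2x_3+z$, which is used in \cite{RIA} to motivate approximation on manifolds. Assume only that $1,a,a^2$ are linearly independent over $\mathbb{Q}$. Let User $j$ send $\bt\cdot\bu_j$ with $\bu_j\in\{1,\ldots,Q\}^N$. Two different triples of inputs give received points that differ by $\bt\cdot\bv$, where $\bv$ is a nonzero vector with coordinates in
\[
\cD=\{q_1+aq_2+a^2q_3:\ q_j\in\mathbb{Z},\ |q_j|<Q\}.
\]
The smallest nonzero absolute value $\delta$ in $\cD$ may be tiny, but it does not depend on $N$. Lemma \ref{lem:directions} gives minimum distance at least one with amplitude at most $3NQ(2Q-1)^{3N}/\delta$. Each user carries $N\log Q$ bits (all logarithms are to base two). As $N\to\infty$, the ratio of this number to the logarithm of the amplitude bound tends to $\frac{\log Q}{3\log(2Q-1)}$, whatever $\delta$ is. For large $Q$ this is close to the optimal value $\frac13$.

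In an interference channel the receiver has to identify only its own symbols. The next theorem gives two conditions on the constellation under which it can do so. We write $\cU-\cU=\{u-u':u,u'\in\cU\}$.

\begin{theorem}\label{thm:scheme}
Let $\cU,\cV\subset\mathbb{R}$ be finite sets with $|\cU|\geq2$. Suppose that the following hold for every $i$:
\begin{description}
\item[C1] $\cV$ contains $\cU-\cU$ and all sums $\sum_{j\neq i}h_{ij}w_j$ with $w_j\in\cU-\cU$.
\item[C2] $h_{ii}a+b\neq0$ for all $a,b\in\cV$ with $a\neq0$.
\end{description}
Then, as $P\to\infty$, all users of the channel (\ref{eq:channel}) can simultaneously achieve the rate
\begin{equation}\label{eq:rate}
\left(\frac{\log|\cU|}{2\log|\cV|}-o(1)\right)\frac12\log P.
\end{equation}
\end{theorem}

\begin{IEEEproof}
\emph{Encoding.} Put $\cD_i=\{h_{ii}a+b:a,b\in\cV\}$. Let $\delta>0$ be the smallest absolute value of a nonzero member of the finite set $\bigcup_i\cD_i$. Such a member exists by C1 and C2. For $N\geq1$, let $\cS$ consist of the nonzero vectors in $\bigcup_i\cD_i^N$, and take $\bt$ from Lemma \ref{lem:directions} with $M=K|\cV|^{2N}$. This vector is now fixed and known to all terminals. Transmitter $j$ uses the input
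\[
x_j=2N\,\bt\cdot\bu_j,
\]
where $\bu_1,\ldots,\bu_K$ are independent and uniform on $\cU^N$. Then
\begin{equation}\label{eq:amplitude}
|x_j|\leq \gamma N^2|\cV|^{2N},
\end{equation}
where $\gamma=6K\delta^{-1}\max_{u\in\cU}|u|$ does not depend on $N$.

\emph{Decoding.} Take two tuples $(\bu_j)$ and $(\bu'_j)$ with $\bu_i\neq\bu'_i$. Their noiseless outputs at Receiver $i$ differ by $2N\,\bt\cdot\bv$, where
\[
\bv=h_{ii}(\bu_i-\bu_i')+\sum_{j\neq i}h_{ij}(\bu_j-\bu_j').
\]
We have $\bv\in\cD_i^N$ by C1 and $\bv\neq\mathbf{0}$ by C2. Hence $\bv\in\cS$, and the two outputs are at least $2N$ apart. The noiseless output nearest to $y_i$ therefore identifies $\bu_i$ whenever $|z_i|<N$. By Chebyshev's inequality, the error probability is at most $N^{-2}$. The data processing and Fano inequalities give
\begin{equation}\label{eq:fano}
I(x_i;y_i)\geq I(\bu_i;y_i)\geq(1-N^{-2})\,N\log|\cU|-1.
\end{equation}

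\emph{Rate.} For large $P$, let $N$ be the largest integer for which the right side of (\ref{eq:amplitude}) is at most $\sqrt P$. Every input symbol then meets the power constraint, $N\to\infty$ with $P$, and
\begin{equation}\label{eq:power}
\tfrac12\log P=2N\log|\cV|+O(\log N).
\end{equation}
Let the users draw their codebooks independently, User $j$ with i.i.d.\ entries distributed as $x_j$. Averaged over the other codebooks, each user sees a memoryless channel. By the random coding theorem, all rates $R_i<I(x_i;y_i)$ are thus simultaneously achievable. This is the usual inner bound for treating interference as noise \cite[Ch.~6]{EK}. Dividing (\ref{eq:fano}) by (\ref{eq:power}) gives (\ref{eq:rate}).
\end{IEEEproof}

\begin{remark}
In \cite{RIA} the number of streams is fixed and the constellation grows with $P$, so one must know how fast $\delta$ decays. Here the two roles are exchanged, and $\delta>0$ is enough. In return, the directions are not explicit and they change with $P$. Neither fact affects the DOF.
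\end{remark}

\section{Proof of the Main Theorem}

\subsection{System Model and Upper Bound}\label{sec:model}
In (\ref{eq:channel}), the gains are known to all terminals, and the noises are independent across receivers and channel uses. Transmitter $i$ has a message $m_i$ for Receiver $i$, and the messages are independent and uniform. A code of length $\ell$ maps $m_i$ to a codeword $X_i\in\mathbb{R}^\ell$ with $\|X_i\|^2\leq\ell P$. Let $C_{\text{sum}}(P)$ be the supremum of $R_1+\cdots+R_K$ over the rates achievable with vanishing error probability. The total DOF is
\[
r_{\text{sum}}=\lim_{P\to\infty}\frac{C_{\text{sum}}(P)}{\frac12\log P}.
\]
Our bounds apply to the upper and lower limits, so they also show that the limit exists.

The bound $r_{\text{sum}}\leq\frac K2$ for nonzero cross gains is standard \cite{HN,CJ}. We include a proof for completeness. Write $Y_i$ and $Z_i$ for the output and noise blocks, and put $m=(m_3,\ldots,m_K)$. For achievable rates, Fano's inequality and the independence of the messages give
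\begin{align*}
&\ell(R_1+R_2)-o(\ell)\\
&\quad\leq I(m_1;Y_1\mid m)+I(m_2;Y_1,Y_2\mid m_1,m)\\
&\quad=I(m_1,m_2;Y_1\mid m)+I(m_2;Y_2\mid Y_1,m_1,m).
\end{align*}
Given $m$, the block $Y_1$ is a known shift of $h_{11}X_1+h_{12}X_2+Z_1$. The first term in the last line is therefore at most
\[
\tfrac\ell2\log\left(1+(|h_{11}|+|h_{12}|)^2P\right).
\]
For the second term, put $c=h_{22}/h_{12}$. Then $Y_2-cY_1$ equals $Z_2-cZ_1$ plus a function of $(m_1,m)$. With $\mathsf{h}$ denoting differential entropy, the term equals
\begin{align*}
\mathsf{h}(Y_2\mid Y_1,m_1,m)-\mathsf{h}(Z_2)
&\leq\mathsf{h}(Z_2-cZ_1)-\mathsf{h}(Z_2)\\
&=\tfrac\ell2\log(1+c^2).
\end{align*}
Thus $R_1+R_2\leq\frac12\log P+O(1)$ as $P\to\infty$, with a constant that depends only on the gains. Adding the corresponding bounds for the pairs $(1,2),(2,3),\ldots,(K,1)$ yields
\begin{equation}\label{eq:upper}
C_{\text{sum}}(P)\leq\tfrac K2\cdot\tfrac12\log P+O(1).
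\end{equation}

By Theorem \ref{thm:scheme}, this bound is met if C1 and C2 can be satisfied with $\log|\cU|/\log|\cV|$ arbitrarily close to one.

\subsection{Integer Cross Gains: $\text{DOF}=\frac K2$ is Achievable}
We first illustrate the choice of $\cU$ and $\cV$ in a special case considered in \cite{EO,WSV}. Let the cross gains be integers and the direct gains irrational. Put $B=1+\max_i\sum_{j\neq i}|h_{ij}|$ and, for $Q\geq2$,
\[
\cU=\{1,\ldots,Q\},\qquad\cV=\{-BQ,\ldots,BQ\}.
\]
Then C1 holds by the choice of $B$, and C2 holds by irrationality. Moreover, $\log|\cU|/\log|\cV|\to1$ as $Q\to\infty$.

\subsection{Almost All Gains: $\text{DOF}=\frac K2$ is Achievable}
For general cross gains we replace integers by integer polynomials in those gains, as in \cite{RIA}. The growth argument that selects the degree is that of \cite[Lemma~1]{Gul}.

Assume that $h_{ii}\notin\mathbb{F}$ for all $i$, and let $d=K(K-1)$. For $n\geq1$, consider the polynomials in $d$ variables that have degree less than $n$ in each variable and integer coefficients of absolute value at most $(2K)^n$. Let $\cU_n$ be the set of their values at the $d$ cross gains. It contains $0$ and $1$.

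The pair $(\cU,\cV)=(\cU_n,\cU_{n+1})$ satisfies C1. Indeed, a difference of two such polynomials has coefficients of absolute value at most $2(2K)^n$. Multiplying it by one variable keeps this bound and leaves all degrees less than $n+1$. A sum of $K-1$ such products has coefficients of absolute value at most $2(K-1)(2K)^n\leq(2K)^{n+1}$.

The pair also satisfies C2. Since $\cU_{n+1}\subset\mathbb{F}$, a relation $h_{ii}a+b=0$ with $a\neq0$ would give $h_{ii}=-b/a\in\mathbb{F}$.

Counting polynomials shows that
\[
1\leq\log|\cU_n|\leq n^d\log\left(2(2K)^n+1\right)=O(n^{d+1}).
\]
Hence, for every $\epsilon>0$, some $n$ satisfies
\[
\log|\cU_{n+1}|\leq(1+\epsilon)\log|\cU_n|,
\]
as otherwise $\log|\cU_n|\geq(1+\epsilon)^{n-1}$ for all $n$. With this $n$, Theorem \ref{thm:scheme} gives
\[
\liminf_{P\to\infty}\frac{C_{\text{sum}}(P)}{\frac12\log P}\geq\frac{K}{2(1+\epsilon)}.
\]
Let $\epsilon\to0$. If the cross gains are nonzero, then (\ref{eq:upper}) applies as well, and $r_{\text{sum}}=\frac K2$.

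Finally, for each choice of the cross gains the field $\mathbb{F}$ is countable. By Fubini's theorem, the Borel set of matrices with some $h_{ii}\in\mathbb{F}$ has measure zero. So does the set of matrices with a vanishing cross gain. This proves Theorem \ref{thm:main}.\hfill$\blacksquare$

\end{document}
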